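# Cox rings of singular cubic surfaces by restriction to a conic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derenthal, Hausen, Heim, Keicher and Laface used computer algebra to determine the Cox rings of the minimal resolutions of singular cubic surfaces. We give an elementary proof of their theorem. Projection from a singular point presents the surface as a blow-up of the plane over points of a conic. Restriction to one component of that conic reduces both the generators and the relations to the fact that binary linear forms span a two-dimensional space. The same argument works for any number of points, including infinitely near ones, on a smooth conic or on two lines.

## 1. Introduction

A singular cubic surface with only rational double points has one of twenty singularity types. For eight types, the Cox ring of the minimal resolution has at most one relation [Co, HT, De]. The main theorem on cubic surfaces in [DHHKL], Theorem 3.1, gives generators, degrees and relations for the other twelve. Its proof chooses six blow-ups for each type and runs a Singular implementation of the algorithms of [HKL]. These compute saturated Rees algebras and certify them by dimension computations. We know of no other proof.

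The closest theoretical results are the following.

- For smooth cubic surfaces, generators were found in [BP] and relations in [STV, LV].
- For weak del Pezzo surfaces, the possible degrees of generators are described in [De] and, more generally, in [AP].
- Castravet and Tevelev [CT] found generators for blow-ups at distinct points of a rational normal curve, in particular of a smooth conic.
- Ottem [Ot] found generators and relations for distinct collinear points.

**What is new.** Theorem 1 gives closed formulas for the generators and relations of three families of blow-ups of the plane. Theorem 2 deduces all twelve cases of [DHHKL, Theorem 3.1], for all parameter values. The appendix matches our presentations with the lists printed there.

The proof uses no computer, Gröbner bases, primality tests or vanishing theorems. Apart from basic facts on blow-ups, its only input is the classical normal form of a singular cubic surface [BW], stated in Section 6. The separate results of [DHHKL] on Fano threefolds are not treated here.

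Using the conic to study linear systems with base points on it goes back at least to Catalisano [Ca] and Harbourne [Ha]; see also [CT]. The edge-switching argument in Section 4 is familiar from graph theory and toric ideals; compare [DST]. We use no results from these papers.

## 2. The presentations

Let $\mathbb K$ be algebraically closed and let $\pi\colon X\to\mathbb P^2$ be a composition of point blow-ups. Each irreducible exceptional curve $E_v$ defines a valuation $v$ on forms: $v(F)$ is the multiplicity of $E_v$ in $\pi^*\{F=0\}$. The class $H$ of a line and the $E_v$ form a basis of $\operatorname{Pic}X$. The Cox ring is $R=\bigoplus_D R_D$, where
$$R_D=\{F\in\mathbb K[x,y,z]_d:\ v(F)\ge\mu_v\text{ for all }v\}\qquad\text{for } D=dH-\sum_v\mu_vE_v .$$

Given a finite set $\mathcal G$ of forms, let $S$ be the polynomial ring in variables $e_v$ and $T_g$ ($g\in\mathcal G$), with
$$\deg e_v=E_v,\qquad \deg T_g=(\deg g)H-\sum_v v(g)E_v .$$
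There is a graded map $S\to R$ sending $e_v$ to $1\in R_{E_v}$ and $T_g$ to $g$.

The **lift** of a homogeneous identity among the forms in $\mathcal G$ is obtained by substituting $T_g\prod_v e_v^{v(g)}$ for each $g$ and cancelling the largest common monomial in the $e_v$. It lies in the kernel of $S\to R$.

To *blow up $p$ $n$ times along a smooth curve $B$* means to blow up $p$, then the point of the strict transform of $B$ over $p$, and so on. Choose local coordinates $\xi,\eta$ with $B=\{\eta=0\}$. The $h$-th exceptional curve gives the monomial valuation with $v_h(\xi)=1$ and $v_h(\eta)=h$. Thus $v_1$ is the multiplicity at $p$, and
$$v_h(F)\le \operatorname{ord}_p(F|_B).\tag{1}$$
A smooth curve meeting $B$ with multiplicity $m$ at $p$ has value $\min(h,m)$. These facts give the values listed below. Values not listed are zero.

### Family I: a smooth conic

Let $q=xz-y^2$, and let $a_1,\dots,a_s\in\mathbb K$ be distinct, with $s\ge2$. Blow up $(1:a_i:a_i^2)$ $n_i\ge0$ times along $q=0$, giving valuations $v_{ih}$. Let $\mathcal G$ consist of $q$ and the chords and tangents
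$$g_{ij}=g_{ji}=z-(a_i+a_j)y+a_ia_jx.$$
The values are
$$v_{ih}(q)=h,\qquad v_{ih}(g_{ij})=1\ \ (j\ne i),\qquad v_{ih}(g_{ii})=\min(h,2).$$
The identities are
$$(a_k-a_l)g_{ij}+(a_l-a_j)g_{ik}+(a_j-a_k)g_{il}=0\qquad(j,k,l\text{ distinct}),\tag{I.1}$$
$$g_{ij}g_{kl}-g_{il}g_{kj}=(a_i-a_k)(a_j-a_l)\,q\qquad(i\ne k,\ j\ne l).\tag{I.2}$$

### Family II: two lines

Let $a_1,\dots,a_s$ be distinct and let $a'_1,\dots,a'_t$ be distinct, with $s,t\ge1$. Blow up

- $(0:1:a_i)$ $n_i\ge0$ times along $x=0$, giving $v_{ih}$;
- $(1:0:a'_j)$ $n'_j\ge0$ times along $y=0$, giving $v'_{jh}$;
- $o=(0:0:1)$ $m\in\{0,1,2\}$ times along $y=x$, giving $w_h$.

Let $\mathcal G$ consist of $x$, $y$, $c=y-x$ and $g_{ij}=z-a_iy-a'_jx$. The values are
$$v_{ih}(x)=v'_{jh}(y)=w_h(c)=h,\qquad v_{ih}(g_{ij})=v'_{jh}(g_{ij})=w_h(x)=w_h(y)=1.$$
The identities, for $i\ne k$ and $j\ne l$, are
$$g_{ij}-g_{kj}=(a_k-a_i)\,y,\tag{II.1}$$
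$$g_{ij}-g_{il}=(a'_l-a'_j)\,x,\tag{II.2}$$
$$g_{ij}g_{kl}-g_{il}g_{kj}=(a_i-a_k)(a'_l-a'_j)\,xy,\tag{II.3}$$
$$y-c=x.\tag{II.4}$$

### Family III: two lines with a tangency at the node

Let $n\in\{2,3\}$. Blow up

- $(0:1:0)$ and $(0:1:1)$, giving $v_1$ and $v_2$;
- $o$ $n+1$ times along $yz^{n-1}=x^n$, giving $w_1,\dots,w_{n+1}$;
- $(1:0:0)$ if $n=2$, giving $u$.

Let $\mathcal G$ consist of $x$, $y$, $g_1=z$, $g_2=z-y$ and
$$c_i=yg_1^ig_2^{\,n-1-i}-x^n\qquad(0\le i\le n-1).$$
The values are:

| | $x$ | $y$ | $g_1$ | $g_2$ | $c_i$ |
|---|---|---|---|---|---|
| $v_1$ | 1 | 0 | 1 | 0 | $i$ |
| $v_2$ | 1 | 0 | 0 | 1 | $n-1-i$ |
| $w_h$ | 1 | $\min(h,n)$ | 0 | 0 | $h$ |
| $u$ | 0 | 1 | 1 | 1 | 0 |

The identities, for all $i$ for which they make sense, are
$$g_1-g_2=y,\tag{III.1}$$
$$c_{i+1}-c_i=y^2g_1^ig_2^{\,n-2-i},\tag{III.2}$$
$$yg_1^ig_2^{\,n-1-i}-c_i=x^n,\tag{III.3}$$
$$g_2c_{i+1}-g_1c_i=x^ny,\tag{III.4}$$
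$$c_1^2-c_0c_2=x^3y^3\qquad(n=3).\tag{III.5}$$

**Theorem 1.** *In each of the three families, and in every characteristic, the map $S\to R$ is surjective and its kernel is generated by the lifts of the listed identities.*

**Theorem 2.** *Let $\operatorname{char}\mathbb K=0$. Let $X$ be the minimal resolution of a cubic surface of one of the twelve types below. Then $X$ belongs to the indicated family.*

*Its Cox ring has the presentation of Theorem 1, from which one may delete the following forms together with all identities containing them: $g_{ii}$ when $n_i=1$ in Family I, and $c$ when $m=0$ in Family II. This leaves the indicated numbers of generators and of linearly independent relations.*

| type | family | $(n_i)$, $(n_i;n'_j)$ or $n$ | generators | relations |
|---|---|---|---|---|
| $A_1$ | I | $(1,1,1,1,1,1)$ | 22 | 48 |
| $2A_1$ | I | $(2,1,1,1,1)$ | 18 | 27 |
| $3A_1$ | I | $(2,2,1,1)$ | 15 | 15 |
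| $4A_1$ | I | $(2,2,2)$ | 13 | 9 |
| $A_3A_1$ | I | $(4,1,1)$ | 11 | 2 |
| $A_2$ | II, $m=0$ | $(1,1,1;1,1,1)$ | 17 | 21 |
| $A_2A_1$ | II, $m=0$ | $(1,1,1;2,1)$ | 14 | 10 |
| $A_22A_1$ | II, $m=0$ | $(2,1;2,1)$ | 12 | 5 |
| $2A_2$ | II, $m=0$ | $(1,1,1;3)$ | 11 | 2 |
| $A_3$ | II, $m=2$ | $(1,1;1,1)$ | 13 | 6 |
| $A_4$ | III | $n=2$ | 12 | 5 |
| $A_5$ | III | $n=3$ | 13 | 9 |

*In the first ten cases the generators are the sections of the negative curves, and the relations are the linear relations among the reducible fibres of the conic bundles on $X$.*

For example, the ring for type $A_1$ has generators $e_1,\dots,e_6$, $T_q$ and $T_{ij}=T_{ji}$ ($i\ne j$). Its relations, for $\{i,j,k,l,m,n\}=\{1,\dots,6\}$, are
$$(a_k-a_l)e_jT_{ij}+(a_l-a_j)e_kT_{ik}+(a_j-a_k)e_lT_{il}=0,$$
$$T_{ij}T_{kl}-T_{il}T_{kj}=(a_i-a_k)(a_j-a_l)e_me_nT_q .$$

## 3. Reduction to binary forms

Let $A$ be the quotient of $S$ by the lifts, and fix $D=dH-\sum\mu_vE_v$.

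A **word** is a formal product of elements of $\mathcal G$. A word $M$ is **admissible** if it has degree $d$ as a form and $v(M)\ge\mu_v$ for all $v$. Admissible words correspond bijectively to the monomials of $S_D$, the exponent of $e_v$ being $v(M)-\mu_v$. The definition of the lift gives the following rule.

> A listed identity, multiplied by any word, holds in $A_D$ whenever all its terms are admissible.

In Families II and III put $q=x$. Each listed identity that contains $q$ has the form $M-M'=\kappa M''$, where $\kappa$ is a constant and only $M''$ contains $q$. We will check in each family that
$$v(M'')\ge\min\bigl(v(M),v(M')\bigr)\quad\text{for all }v.\tag{2}$$
Replacing a factor $M$ of a word by $M'$, or conversely, is called an **exchange**. Put $\bar A=A/T_qA$. By (2) and the rule, *two admissible words that differ by an exchange are equal in $\bar A_D$.*

Let $C\cong\mathbb P^1$ be the curve $q=0$, and put $\bar R=R/T_qR$. A form in $R_D$ lies in $T_qR$ exactly when $q$ divides it. So $\bar R_D$ is the space of restrictions to $C$ of the forms in $R_D$. These are binary forms of degree $N=d\deg q$.

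From now until the end of Section 5, *words do not contain $q$*. The admissible words then span $\bar A_D$. In each family there are at least two pairwise non-proportional linear forms $\lambda_i$ on $\mathbb P^1$ such that every word restricts to a product $\lambda^b=\prod\lambda_i^{b_i}$. We call $b$ the **type** of the word. We write $|b|=\sum b_i$, and $\delta_i$ for the $i$-th unit vector.

**Lemma 3.** *Suppose that for every $D$ with $\bar R_D\neq0$ there is an integer vector $\nu\ge0$ with the following properties.*

*(a) $\lambda^\nu$ divides every element of $\bar R_D$.*

*(b) Every $b\ge\nu$ with $|b|=N$ is the type of an admissible word, and all admissible words of type $b$ have the same class $[b]\in\bar A_D$.*

*(c) For $b\ge\nu$ with $|b|=N-1$, the classes $[b+\delta_i]$ satisfy all the linear relations satisfied by the $\lambda_i$.*

*Then $A\to R$ is an isomorphism.*

*Proof.* We first show that $\bar A_D\to\bar R_D$ is bijective. If $\bar R_D=0$, there is no admissible word, so $\bar A_D=0$.

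Otherwise, by (a) and (b), the classes $[b]$ with $b\ge\nu$ span $\bar A_D$. Fix two indices $i\ne j$. Every $\lambda_k$ is a linear combination of $\lambda_i$ and $\lambda_j$. Repeated use of (c) therefore shows that the classes
$$[\nu+\alpha\delta_i+\beta\delta_j],\qquad \alpha,\beta\ge0,\quad \alpha+\beta=N-|\nu|,$$
already span. Their images $\lambda^\nu\lambda_i^\alpha\lambda_j^\beta$ are linearly independent, and they span $\bar R_D$ by (a). This proves bijectivity.

Now put $D'=D-\deg T_q$ and compare the exact sequences
$$A_{D'}\to A_D\to\bar A_D\to0,\qquad 0\to R_{D'}\to R_D\to\bar R_D\to0 .$$
If $A_{D'}\to R_{D'}$ is bijective, so is $A_D\to R_D$. Both spaces vanish for $d<0$, so induction on $d$ finishes the proof. ∎

## 4. Proof of Theorem 1 for Family I

Parametrize $C$ by $(\xi^2:\xi\eta:\eta^2)$ and put $\lambda_i=\eta-a_i\xi$. Then $g_{ij}$ restricts to $\lambda_i\lambda_j$.

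Regard a word of degree $d$ as a graph on $\{1,\dots,s\}$ with $d$ edges, allowing loops and multiple edges. Its type $b$ is its degree sequence. The value $v_{i1}$ is the number of edges containing $i$, and $v_{ih}=b_i$ for $h\ge2$. An exchange replaces two edges $ij,kl$ by $il,kj$.

To check (2), note that an index occurs at most twice among $i,j,k,l$ in (I.2). If it occurs twice, one of the two graphs has a loop at it, and only that edge contains it. So the smaller of the two values at level $h$ is at most $\min(h,2)$, while $q$ has value $h$.

Assume $\bar R_D\ne0$. Write $\mu_{ih}$ for the bound on $v_{ih}$, and put
$$\nu_i=\max(0,\mu_{i1},\dots,\mu_{in_i}).$$
Property (a) follows from (1). Also $\mu_{i1}\le d$, because a nonzero form of degree $d$ has multiplicity at most $d$ at any point.

**Property (b).** Call a graph *tight* if, whenever it has a loop at $i$, all its edges contain $i$. A tight graph has $v_{i1}=\min(b_i,d)$. Hence every tight graph of type $b\ge\nu$ is admissible.

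A graph that is not tight allows an exchange $ii,jk\to ij,ik$ with $j,k\ne i$. This reduces the number of loops and lowers no value. Every vector $b\ge0$ with $|b|=2d$ is the type of some graph, and hence of a tight one. Likewise, every admissible graph equals a tight one in $\bar A_D$.

It remains to compare two tight graphs $\Gamma,\Gamma'$ of the same type $b\ge\nu$. If some $b_i>d$, both have a loop at $i$. All their edges then contain $i$, so $\Gamma=\Gamma'$.

Otherwise neither has a loop. We show by induction on the number of edges that two loopless graphs of the same type are joined by exchanges through loopless graphs. This suffices, since loopless graphs are tight.

Choose $i$ with $b_i$ maximal, and an edge $ij$ of $\Gamma'$. Suppose $ij$ is not an edge of $\Gamma$. Then $\Gamma$ has edges $ik$ and $jl$ with $k\ne l$. Otherwise all edges at $i$ and $j$ would end in one vertex $k$, giving $b_k\ge b_i+b_j>b_i$. Exchange $ik,jl$ for $ij,kl$. Now both graphs contain $ij$; remove it and apply induction.

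**Property (c).** Let $b\ge\nu$ with $|b|=2d-1$. Add a vertex $*$ of degree one, and choose a tight graph with the resulting degree sequence. Let $i*$ be its edge at $*$.

Replacing this edge by $ij$ gives a graph of type $b+\delta_j$. Each vertex $k$ still lies on at least $\min(b_k,d)$ edges, so this graph is admissible for every $j$. By (I.1), the classes $[b+\delta_j]$ satisfy the three-term relations among the $\lambda_j$. These span all linear relations among the $\lambda_j$. ∎

## 5. Proof of Theorem 1 for Families II and III

Here $C$ is the line $x=0$ and $\lambda_0=y$. For $i\ge1$ put $\lambda_i=z-a_iy$ in Family II, and $\lambda_i=g_i$ in Family III. The valuations $v_{ih}$, respectively $v_i$, take the value $b_i$ on a word of type $b$. Call the remaining valuations *outer*.

A word is **semi-admissible** if it has degree $d$ and satisfies the bounds for the outer valuations. We will verify three statements.

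- **(L1)** For every form $F$ not divisible by $x$, there is a word $M$ of the same degree such that $v(M)\ge v(F)$ for all outer $v$, and $y^{b_0(M)}$ divides $F|_C$.
- **(L2)** Admissible words of the same type are equal in $\bar A_D$.
- **(L3)** Suppose a semi-admissible word has type $b+\delta_i$, with $b\ge0$ and $i\ge1$. Then there are semi-admissible words $M_k$ of type $b+\delta_k$, for all $k\ge0$, among which multiples of the listed identities give all the linear relations of the $\lambda_k$.

These imply the hypotheses of Lemma 3. Suppose $\bar R_D\ne0$. By (L1), semi-admissible words exist; let $\nu_0$ be the least $b_0$ among them. For $i\ge1$, let $\nu_i$ be the maximum of $0$ and the bounds on the $v_{ih}$, respectively on $v_i$. A semi-admissible word of type $b\ge\nu$ is then admissible.

Property (a) follows from (1) and (L1). By (L3), we can move one unit of the type of a semi-admissible word from any position $i\ge1$ to any other position. Starting with $b_0=\nu_0$, we reach every $b\ge\nu$ with $|b|=d$. Together with (L2), this gives (b). Finally, (L3) gives (c).

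### Family II

Write a word as $y^\beta c^\gamma\prod g_{ij}$, and let $r_j$ be the number of its factors with second index $j$. Then
$$b_0=\beta+\gamma,\qquad v'_{jh}=r_j+h\beta,\qquad w_h=\beta+h\gamma .$$

We check (2). In (II.2), the minimum of the two values is $1$ for the $v_{ih}$ and $0$ otherwise. In (II.4), it is $1$ for the $w_h$ and $0$ otherwise. In both cases $x$ has at least these values. In (II.3), both words have all values at most $1$, and $xy$ has all values at least $1$.

**(L1)** Let $d=\deg F$. Write $F=y^\beta F'$ with $y\nmid F'$, and let $\gamma$ be the multiplicity of $F'$ at $o$. Let $\rho_j$ be the order of $F'|_{y=0}$ at $(1:0:a'_j)$. Counting zeros on $y=0$ gives $\sum\rho_j\le d-\beta-\gamma$.

So there is a word $M=y^\beta c^\gamma\prod g_{ij}$ of degree $d$ with $r_j\ge\rho_j$ for all $j$. By (1), $v'_{jh}(F)\le\rho_j+h\beta$. Also $w_h(F)\le\beta+h\gamma$. Finally, $y^{\beta+\gamma}$ divides $F|_C$, since $F$ has multiplicity $\beta+\gamma$ at $o$.

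**(L2)** Let $M,M'$ be admissible of the same type. If $\gamma(M)>\gamma(M')$, exchange a factor $c$ of $M$ for $y$. This lowers only $w_2$, and not below $w_2(M')$. So we may assume that $\beta$ and $\gamma$ agree.

If $r_j(M)>r_j(M')$, choose $l$ with $r_l(M)<r_l(M')$ and exchange a factor $g_{ij}$ of $M$ for $g_{il}$. This lowers only the $v'_{jh}$, and not below their values on $M'$. So we may assume that all $r_j$ agree.

The two words now differ by a permutation of the second indices of their factors. Each transposition is either trivial or an exchange (II.3), and it changes no value.

**(L3)** The given word has the form $Mg_{ij}$. Put $M_k=Mg_{kj}$ for $k\ge1$, and $M_0=My$. No outer value decreases, and (II.1) gives the required relations. ∎

### Family III

If a word has $\gamma$ factors $c_i$, its outer values are
$$w_h=hb_0\ \ (h\le n),\qquad w_{n+1}=nb_0+\gamma,\qquad u=d-n\gamma.\tag{3}$$

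We check (2) for (III.3)–(III.5). For $v_1$ and $v_2$, the words on the left have values at most $n-1$, and the right side has value $n$. For $u$, the second word on the left has the same value as the right side. For $w_h$, the first words have values at most $n$, $n+1$ and $2h$, respectively. The right sides have values $n$, at least $n+1$, and $3+3\min(h,3)\ge2h$.

**(L1)** Let $d=\deg F$ and set $z=1$. For $h\le n$, $w_h$ is the monomial valuation in $x,y$ with weights $1,h$. The value $w_{n+1}(F)$ is the multiplicity of $F(x,x^nt)$ at $(x,t)=(0,1)$. Also $u(F)=d-\deg_xF$.

Let $\sigma=\operatorname{ord}_yF(0,y)$. Since $y^\sigma$ occurs in $F$, we have $w_h(F)\le h\sigma$ for $h\le n$. Put $\gamma=\max(0,\,w_{n+1}(F)-n\sigma)$. We claim that
$$\gamma\le\sigma,\qquad n\gamma\le\deg_xF,\qquad \sigma+(n-1)\gamma\le d.\tag{4}$$
Given this, (3) shows that $M=y^{\sigma-\gamma}c_0^\gamma g_2^{\,d-\sigma-(n-1)\gamma}$ satisfies (L1).

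The claim is clear if $\gamma=0$, so let $\gamma>0$. Put $\omega=w_n(F)$ and write
$$F(x,x^nt)=x^\omega\bigl(P(t)+xQ(x,t)\bigr),\qquad P\ne0 .$$
The lowest power $t^\beta$ in $P$ comes from a monomial $x^\alpha y^\beta$ of $F$ with $\alpha+n\beta=\omega$. Since $\deg P\le\omega/n$, the order of $P$ at $t=1$ is at most $\omega/n-\beta=\alpha/n$. Hence $w_{n+1}(F)\le\omega+\alpha/n$.

With $\varepsilon=n\sigma-\omega\ge0$, we obtain
$$\gamma\le\frac\alpha n-\varepsilon,\qquad \sigma=\beta+\frac{\alpha+\varepsilon}{n}.$$
Therefore $\gamma\le\sigma$, $n\gamma\le\alpha$ and $\sigma+(n-1)\gamma\le\alpha+\beta\le d$. This proves (4).

**(L2)** Let $M,M'$ be admissible of the same type. If $\gamma(M)>\gamma(M')$, remove a factor $c_i$ from $M$ by the exchange (III.3). By (3), this lowers only $w_{n+1}$, and not below $w_{n+1}(M')$. So we may assume that $\gamma$ agrees.

The exchanges (III.4) and (III.5) change no value. In both words, replace $g_1c_i$ by $g_2c_{i+1}$ as long as possible. The indices of the factors $c_i$ then sum to $\min(b_1,(n-1)\gamma)$. If $n=3$, next replace $c_0c_2$ by $c_1^2$ as long as possible.

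The indices now differ by at most one, so their number and sum determine them. The type determines the remaining factors. Thus the two words coincide.

**(L3)** A word of type $b+\delta_1$ contains $g_1$ or some $c_{j+1}$. A word of type $b+\delta_2$ contains $g_2$ or some $c_j$ with $j\le n-2$. So the given word is $M_1$ or $M_2$ in a multiple $M_1-M_2=M_0$ of (III.1) or (III.2).

The words $M_1$ and $M_2$ have the same $b_0$ and $\gamma$. In $M_0$, $b_0$ is larger by one, and $\gamma$ is unchanged or smaller by one. By (3), all three words are semi-admissible. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

### The plane model

We use the following classical facts [BW, Lemmas 2 and 3]. Let $Y$ be a cubic surface with isolated singularities and a point $P$ of type $A_r$. Placing $P$ at $(1:0:0:0)$, write
$$Y:\quad x_0f_2(x,y,z)=f_3(x,y,z).$$
Let $Z\subset\mathbb P^2$ be the scheme $f_2=f_3=0$, which has length six.

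- If $r=1$, the conic $f_2=0$ is smooth. If $r\ge2$, we may take $f_2=xy$, with node $o$.
- If $r=2$, then $o\notin Z$. If $r\ge3$, the cubic $f_3=0$ meets the two lines at $o$ with multiplicities $1$ and $r-2$.
- The other singular points of $Y$ correspond to the multiple points of $Z$ in the smooth locus of the conic. A point of length $k$ gives type $A_{k-1}$.

Near each of its points, $Z$ lies on a smooth curve: the conic or, at $o$, the cubic. Blow up each point of length $k$ exactly $k$ times along that curve. On the resulting surface $X$ the ideal of $Z$ becomes invertible, and $(f_3:xf_2:yf_2:zf_2)$ is a birational morphism $X\to Y$ given by sections of $-K_X$. It contracts no $(-1)$-curve, so it is the minimal resolution.

For the first five rows of the table, take $P$ of type $A_1$. For the next four, take $P$ of type $A_2$. The facts above give exactly the listed data.

For types $A_3,A_4,A_5$, put $n=r-2$. After possibly interchanging $x$ and $y$, the part of $Z$ away from $o$ consists of two simple points on $x=0$ and $3-n$ simple points on $y=0$. If $n\ge2$, change $z$ and rescale $y$ to put these points in the positions of Family III.

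Near $o$ the cubic has the form $y=\kappa x^n+O(x^{n+1})$ with $\kappa\ne0$. So $Z$ has ideal $(y-\kappa x^n,\,x^{n+1})$ there. Rescaling $x$ makes $\kappa=1$. This gives the last three rows.

### Deleting redundant generators

In Family II with $m=0$, the lift of (II.4) expresses $T_c$ in the other variables. No other identity contains $c$, so both can be deleted.

In the five rows of Family I we have $s\ge3$. Suppose $n_i=1$. The lift of (I.1) with $j=i$ expresses $T_{g_{ii}}$ in the other variables. For fixed $i$, the lifts of (I.1) have the same degree. They are spanned by one such lift together with those not containing $g_{ii}$.

It remains to show that the identities (I.2) containing $g_{ii}$ are redundant. Fix $j,k\ne i$ and $l\notin\{i,j\}$, and consider the formal expressions
$$\Delta_p=g_{pi}g_{jk}-g_{pk}g_{ij}-(a_p-a_j)(a_i-a_k)q,$$
$$\Lambda_p=(a_l-a_j)g_{pi}+(a_j-a_i)g_{pl}+(a_i-a_l)g_{pj}.$$
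The identity to be removed is $\Delta_i=0$. Expanding gives
$$(a_l-a_j)\Delta_i=(a_i-a_j)\Delta_l+g_{jk}\Lambda_i-g_{ij}\Lambda_k .$$
Every word here is $q$ or has $i,j,k$ among its four indices, counted with multiplicity. Since $n_i=1$, all these words are admissible for the degree of the lift of $\Delta_i$. By the rule of Section 3, that lift follows from the lifts of $\Delta_l$ and of (I.1).

We now choose $l$.

- If $j\ne k$ and $s\ge4$, take $l\notin\{i,j,k\}$. Then $\Delta_l$ contains no tangent.
- If $j\ne k$ and $s=3$, we may assume $n_k\ge2$ by symmetry. Take $l=k$. The only tangent in $\Delta_l$ is $g_{kk}$, which is retained.
- If $j=k$, take any $l\notin\{i,j\}$. Then $\Delta_l$ has only one repeated index, so it is retained or covered by the first two cases.

### Counting, and the intrinsic description

In Family I, (I.1) leaves $s-2$ independent relations for each $i$ with $n_i\ge2$, and $s-3$ for each $i$ with $n_i=1$. Identity (I.2) leaves two for each set of four distinct indices. It leaves one for each other multiset of four indices in which every $i$ occurs at most $\min(n_i,2)$ times.

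Family II has $s(t-1)+t(s-1)+\binom s2\binom t2$ independent relations, and one more if $m=2$. Family III has $5$ or $9$. These are the numbers in the table.

In the first ten rows, each remaining generator defines a negative curve. Every negative curve occurs, because its section is unique up to a scalar and cannot be factored.

In these rows the terms of each remaining identity span a pencil of lines or conics, and all base points of that pencil, including infinitely near ones, are blown up. So the lift is a linear relation among reducible fibres of a conic bundle. This proves Theorem 2. ∎

**Remark.** Six distinct points of which at least four are collinear lie on two lines. Their blow-up belongs to Family II with $m\le1$, allowing $n'_1=0$. Hence Theorem 1 also gives presentations for the additional surfaces of [DHHKL, Theorem 3.3].

## Appendix. The lists printed in [DHHKL]

Theorem 2 already determines all twelve rings. This appendix translates it into the coordinates of [DHHKL, Theorem 3.1].

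Let $I$ be the ideal of relations in one of the first ten rows of our table, and let $\Phi$ be the fibre class of a conic bundle. For every variable $T$ we have $h^0(\Phi-\deg T)\le1$. Distinct monomials have distinct divisors, so $I_{\Phi-\deg T}=0$. Our relations therefore span $\bigoplus_\Phi I_\Phi$ as a vector space. Consequently, *any linearly independent relations in such degrees generate $I$, provided their number is the one in the table.* This criterion does not depend on the plane model.

In each printed list, six variables have first degree coordinate $0$. These are the exceptional variables. Assign the following forms to the other variables, in increasing order of index. We write $\ell=\lambda x-y+(1-\lambda)z$. In (vi)–(x), $(x,y,z)$ stands for $(x_1,x_2,x_3)$.

| list | forms |
|---|---|
| (i) | $x$, $y$, $z$, $\kappa(\lambda x-y)+(\mu-\lambda)z$, $(\mu-1)(x-z)+(1-\kappa)(x-y)$, $\ell$, $\mu x-y$, $\lambda x-y$, $x-y$, $\kappa x-z$, $x-z$, $\kappa y-\mu z$, $y-z$, and the conics through all the points except the first, second and fifth, respectively |
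| (ii) | $x$, $y$, $z$, $\lambda\mu x-\mu y-\lambda z$, $\mu x+(1-\mu)y-z$, $\ell$, $\lambda x-y$, $x-y$, $\mu x-z$, $x-z$, $y-z$, $x(\lambda\mu x-\mu y-\lambda z)-(\lambda\mu-\lambda-\mu)yz$ |
| (iii) | $z$, $x-y$, $y$, $y-z$, $\mu y-z$, $x$, $x-z$, $\mu x-z$, $\lambda x-y$, $\ell$, $\mu(\lambda x-y)+(1-\lambda)z$ |
| (iv) | $z$, $y$, $x$, $\lambda y-z$, $x-z$, $x-y$, $x-y-z$, $\lambda(x-y)+z$, $x+\lambda y-z$ |
| (v) | $z$, $y$, $y-x$, $z-x$, $x$, $y-z$, $y+z-x$ |
| (vi) | $x-y$, $z$, $y-z$, $x-z$, $\ell$, $y$, $x$, $\lambda x-y$ |
| (vii) | $z$, $x-y$, $x-y+\lambda z$, $y$, $y-z$, $x$, $x-z$ |
| (viii) | $y$, $x$, $x+y+z$, $y+z$, $x+z$, $z$ |
| (ix) | $x$, $z$, $y$, $x+y$, $x+z$ |
| (x) | $x$, $y-\lambda z$, $z$, $y$, $y-z$ |
| (xi) | $y$, $x$, $g_1$, $g_2$, $-c_0$, $-c_1$ (Family III, $n=2$) |
| (xvi) | $y$, $x$, $g_1$, $-g_2$, $-c_2$, $-c_0$, $-c_1$ (Family III, $n=3$) |

The printed degree matrices record the classes of the exceptional curves and of the strict transforms of these forms. The printed polynomials are homogeneous. Setting the exceptional variables equal to $1$ turns them into identities among these forms, as one sees by expanding.

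In (ii)–(x), the polynomials have conic bundle degrees, are linearly independent, and occur in the required number. So they generate $I$. In (xi) and (xvi), they are, up to sign, exactly the lifts of (III.1)–(III.5).

Two corrections are needed in the arXiv text we used.

- List (i) displays only 16 of the 48 relations announced in that paper's Table 1. These 16 hold, the last one after scaling $T_{15}$ and $T_{16}$, since its terms are three distinct fibres of one conic bundle. Theorem 2 supplies all 48.
- In the cubic equation in (vi), the term $x_0x_1x_2$ should be $x_0x_1x_3$. As printed, the cubic is reducible.
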